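\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prob}{Problem}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\lce}{\mathsf{lce}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\hs}{\hat\sigma}

\title{Parameterized Pattern Matching in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a text of length $n$ over an alphabet of $\sigma$ characters, of which $\sigma_s$ are static and $\sigma_p$ are parameterized. A pattern $P$ occurs wherever it equals a substring after a one-to-one renaming of the parameterized characters. Ganguly, Shah and Thankachan gave an index of $n\log\sigma+O(n)$ bits that finds all $occ$ occurrences in $O((|P|+occ\cdot\log n)\log\sigma)$ time. They asked whether the $O(n)$ term can be made $o(n)$.

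We show that it can, and we remove all dependence on $\sigma_p$ from the query time. Let $\B\le n\log\sigma$ be the information-theoretic minimum size of an index, and let $t_s=1+\log(\sigma_s+1)/\log\log n$.
\begin{itemize}
\item For all $\sigma\le n$, an index of $\B+o(n)$ bits counts the occurrences in $O(|P|\,t_s)$ time and reports each in $O(\alpha\,t_s\log n)$ time, for any $\alpha=\omega(1)$. Counting thus takes $O(|P|)$ time when $\sigma_s$ is polylogarithmic, however large $\sigma_p$ is.
\item Some dependence on $\sigma_s$ is necessary. If $\sigma_p=0$ and $\sigma_s=n^{1/k}$ for a fixed integer $k$, then counting in $O(|P|)$ time requires $\B+\Omega(n)$ bits.
\end{itemize}
{\bf Keywords:} Succinct data structures, Parameterized matching, Burrows-Wheeler Transform, Cell-probe lower bounds
\end{abstract}

\section{Introduction}

A text index preprocesses a text so that the occurrences of a pattern can be found without scanning the text. For exact matching, the FM-index~\cite{FM00} does this in nearly the space of the text itself. With suitable sequence representations~\cite{GRR08,BN15}, it spends $O(1+\log\sigma/\log\log n)$ time per pattern character and has a redundancy of only $o(n)$ bits, apart from its character counts. We study the same goal for the following problem.

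\begin{prob}[\cite{Baker93}]
An alphabet $\Sigma$ of size $\sigma$ consists of $\sigma_s$ static characters (s-characters) and $\sigma_p$ parameterized characters (p-characters). Two strings \emph{p-match} if a one-to-one renaming of p-characters turns one into the other. An \emph{occurrence} of $P$ in a text $T[1,n]$ is a position where a substring that p-matches $P$ starts. Index $T$ so that the $occ$ occurrences of a given $P$ can be counted and reported.
\end{prob}

For example, let $A$ be static and $x,y,z$ parameterized. Then $xAyx$ occurs in $zAxzAyzyAyy$ at positions $1$ and $4$. It does not occur at position $8$, where $x$ and $y$ would get the same name.

We work on a word RAM with $\Theta(\log n)$-bit words. Characters are integers in $[1,\sigma]$, with $2\le\sigma\le n$, and logarithms are binary. As in~\cite{GST16}, a query may use a scratch array indexed by the p-characters, which is not part of the index. The array need not be initialized. Hashing can replace it if expected query time is acceptable.

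\subsection{Applications}

The problem comes from the search for duplicated program code~\cite{Baker93}. There, keywords and operators are static and identifiers are parameterized. The static alphabet is fixed by the language, while the parameterized alphabet grows with the input. This is the setting in which our counting time is optimal.

\subsection{Contribution}

Let $\B$ be the logarithm of the number of p-match classes of texts of length $n$. Counting queries determine the class of $T$, so every index needs $\B$ bits in the worst case. We have $n\log\sigma-\log(\sigma_p!)\le\B\le n\log\sigma$. Put
\[
t_s=1+\frac{\log(\sigma_s+1)}{\log\log n}.
\]

\begin{thm}\label{thm:main}
For every integer $\Delta\in[1,n]$, the text has an index of $\B+o(n)+O((n/\Delta)\log n)$ bits that counts the occurrences of $P$ in $O(|P|\,t_s)$ time and reports each in $O(\Delta\,t_s)$ time. In particular, all occurrences can be found
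\begin{enumerate}
\item[\emph{(a)}] in $O((|P|+occ\cdot\log n)\,t_s)$ time using $\B+O(n)$ bits;
\item[\emph{(b)}] in $O((|P|+occ\cdot\alpha\log n)\,t_s)$ time using $\B+o(n)$ bits, for any $\alpha=\omega(1)$.
\end{enumerate}
\end{thm}

The queries are deterministic and the bounds are worst-case. Part (b) answers the first open question of~\cite{GST16}. It is natural to ask for $O(|P|)$ time in this space for \emph{every} alphabet. That is impossible.

\begin{thm}\label{thm:lower}
Fix an integer $k\ge1$, and let $\sigma_p=0$ and $n=\sigma_s^k$. Consider a deterministic counting index in the cell-probe model with cells of $\Theta(\log n)$ bits. Suppose it makes at most $t$ probes on patterns of length $k$ or $k+1$, where $1\le t\le c\sqrt{\log n}$ for a small constant $c>0$. Then it occupies $\B+\Omega(n/t^2)$ bits on some text.
\end{thm}

So, within $\B+o(n)$ bits, many parameterized characters cost no time, whereas many static characters do.

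The main idea is as follows. Call two consecutive occurrences of a p-character a \emph{link}. Links are the reason why prepending a character can change the order of two suffixes. Earlier indexes spend $\Omega(n)$ extra bits to describe these changes. We show that almost all the changes are caused by links that fall into a few families without nesting. Such links can be stored in fewer than $\log\sigma$ bits each, and the saving pays for describing the changes. For polylogarithmic alphabets the saving is smaller. There we also ignore the links of rare substrings when sorting, and follow rare patterns with a bit mask.

\subsection{Previous and Related Work}

Baker's parameterized suffix tree~\cite{Baker93} takes $\Theta(n\log n)$ bits. Ganguly, Shah and Thankachan~\cite{GST16} introduced the parameterized Burrows-Wheeler transform. They obtained $n\log\sigma+O(n)$ bits with query time $O((|P|+occ\cdot\log n)\log\sigma\log\log\sigma)$, and later removed the $\log\log\sigma$ factor~\cite{GST17}. To our knowledge, this was the smallest efficient index. Theorem~\ref{thm:main}(a) replaces its factor $\log\sigma$ by $t_s$.

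Kim and Cho~\cite{KC21} gave a simpler index of $2n\log\sigma+O(n)$ bits, and Iseri et al.~\cite{Iseri24} showed how to build a compact index in compact space. With $O(n\log\sigma)$ bits, a parameterized suffix array entry can be retrieved in $O(\log_\sigma^\epsilon n)$ time~\cite{GST22}. That gives faster reporting than ours, in larger space.

We borrow several ideas. Lemma~\ref{lem:keys} recasts the suffix comparison rule of~\cite{GST16}. Evaluating a permutation by a rank on one sequence and a select on another follows~\cite{KC21}. Section~\ref{sec:long} combines known tools: function inversion~\cite{Hellman80,FN99,Oechslin03}, difference covers~\cite{BK03} and blind search~\cite{FG99}. Function inversion was used for indexes of $o(n)$ bits beside the text in~\cite{CK19,BBM26}. Our lower bound deletes cells and re-encodes the input, as Golynski's bounds do~\cite{Golynski09}. Related lower bounds for permutations appear in~\cite{AGMRS25}.

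\subsection{Map}

Section~\ref{sec:background} collects the tools, and Section~\ref{sec:lf} studies the last-to-first mapping. Section~\ref{sec:long} handles long patterns. Theorem~\ref{thm:main} is proved for large alphabets in Section~\ref{sec:large} and for small alphabets in Section~\ref{sec:small}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:discussion} lists what remains open.

\section{Background}\label{sec:background}

We assume that $n$ is large and $1\le|P|\le n$. We append a sentinel $T[n+1]=\$$, an s-character outside $\Sigma$ that is larger than all others. Let $T[1,n]$ have $n_s$ static and $n_p$ parameterized positions, and $d$ distinct p-characters. Rename these $1,\dots,d$ in the order of their last occurrences, and put $\hs=\sigma_s+d$.

\subsection{Links and Baker's Encoding}

A \emph{link} of a string is a pair $(i,e)$ of consecutive occurrences of one p-character. Its \emph{length} is $e-i$. The encoding $\prev(S)$ keeps the s-characters of $S$. It replaces the right end of each link by the link's length, and every other p-character by $\infty$. We order the symbols as $1<2<\dots<\infty<{}$s-characters.

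Two strings p-match iff their encodings are equal~\cite{Baker93}. Equivalently, they have the same s-characters at the same positions, and the same links. The scratch array gives the links of a string in linear time.

\subsection{The Space Target}

\begin{lem}\label{lem:target}
For every constant $c$, we have $(n-d)\log\hs+c\,d\log\log n\le\B+o(n)$.
\end{lem}
\begin{proof}
For $j\le\sigma_p$, consider the texts that start with $1,\dots,j$ and use no other p-characters. No two of them p-match, so $\B\ge(n-j)\log(\sigma_s+j)$. If $d\le n/\sqrt{\log n}$, take $j=d$. Otherwise, $j=\lfloor n/\log n\rfloor$ gives $\B\ge n\log n-O(n\log\log n)$, while the left side is at most $n\log n-\frac12 n\sqrt{\log n}$.
\end{proof}

\subsection{Data Structure Toolkit}

As usual, $\rank_c(i)$ counts the copies of $c$ among the first $i$ entries of a sequence, and $\select_c(j)$ is the position of the $j$th copy. All sequences below have length $O(n)$.

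\begin{fact}[\cite{RRR07}]\label{fact:bits}
A bit-vector of length $\ell$ with $k$ ones can be stored in $\log\binom{\ell}{k}+O(n\log\log n/\log n)$ bits, with rank and select in $O(1)$ time.
\end{fact}

By unary coding, a sorted list of $k=O(n)$ integers from $[0,n+1]$ thus takes $O(k\log(2+n/k))+o(n)$ bits. We can access its elements and count those up to a given value in $O(1)$ time.

\begin{fact}\label{fact:seq}
A sequence of length $\ell$ over $[1,\rho]$ can be stored in $\ell\log\rho+O(\log^2n)$ bits with access in $O(1)$ time~\emph{\cite{DPT10}}. If $\rho\le\ell\le n$, it can be stored in $\ell\log\rho+o(n)$ bits with access, rank and select in $O(1+\log\rho/\log\log n)$ time~\emph{\cite{BN15}}.
\end{fact}

\begin{fact}[\cite{NS14}]\label{fact:tree}
An ordered tree with $k=O(n)$ nodes, named by preorder rank, can be stored in $O(k)+o(n)$ bits. Parent, rank among siblings, level ancestor and lowest common ancestor take $O(1)$ time.
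\end{fact}

Let $\beta=\lfloor\log^{1/2}n\rfloor$, and let $f$ be the largest power of two not exceeding $\log^{1/8}n$. We cut sequences into \emph{blocks} of $\beta$ entries. Functions of $o(\log n)$ bits are evaluated in $O(1)$ time by tables of $o(n)$ bits.

Suppose that the bit mask of a predicate on any block can be computed in $O(1)$ time. Storing the counts per block in unary with Fact~\ref{fact:bits} then gives rank and select for the predicate in $O(1)$ time. Such a \emph{directory} takes $O((n/\beta)\log\log n)$ bits, so $O(f^2)$ directories take $o(n)$ bits.

\begin{lem}\label{lem:seq}
A sequence of length $\ell$ over $[1,\rho]$, where $\rho=\log^{O(1)}n$, can be stored in $\ell\log\rho+o(n)$ bits so that the following take $O(1)$ time:
\begin{itemize}
\item access, rank, select, and counting the values at most $c$ in a prefix;
\item computing the mask of the values equal to $c$, or at most $c$, among $\beta$ consecutive entries.
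\end{itemize}
If only $k$ entries differ from a default value, then $O(k\log\log n)+o(n)$ bits suffice for the first item.
\end{lem}
\begin{proof}
We use a multiary wavelet tree~\cite{FMMN07}. Let $q=1$ if $\rho\le f^2$, and $q=\lceil\rho/f\rceil$ otherwise. Split a value $v$ into $\head(v)=\lceil v/q\rceil$ and a \emph{tail} $v-q(\head(v)-1)\in[1,q]$. Store the heads of each block as one number of $o(\log n)$ bits. Keep directories for the predicates ``head $=h$'' and ``head $\le h$''.

If $q>1$, sort the tails stably by head and store them recursively, together with the offset of each head. Entries with a common head are consecutive among the sorted tails. So every query reduces to $O(1)$ queries on the heads and on the tails; masks are combined by table lookup.

The recursion has constant depth. Rounding loses $O(1/\beta+1/f)$ bits per entry at each level, since $fq\le\rho(1+1/f)$ when $q>1$. For the last claim, mark the $k$ entries by Fact~\ref{fact:bits} and store only them. The marks take $O(k\log\log n)+o(n)$ bits.
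\end{proof}

\begin{lem}\label{lem:static}
A sequence of $n_s$ s-characters can be stored in $n_s\log\sigma_s+o(n)$ bits so that access, rank, and counting all entries smaller than a given character take $O(t_s)$ time.
\end{lem}
\begin{proof}
If $\sigma_s\le f^2$, use Lemma~\ref{lem:seq}. Otherwise, split each character into a head in $[1,\lceil\sigma_s/f\rceil]$ and a tail in $[1,f]$. Drop the unused head values with a bit-vector, and store the heads by Fact~\ref{fact:seq}. Their $O(n/f)$ cumulative frequencies form a sorted list of $o(n)$ bits. Store the tails, stably sorted by head, by Lemma~\ref{lem:seq}. Queries combine the two parts as before.
\end{proof}

\section{Last-to-First Mapping over a Set of Links}\label{sec:lf}

Fix a set of links of $T$, called \emph{kept}. Encode each of the $n+1$ suffixes as in $\prev$, but using kept links only, and sort the encodings. The $r$th is \emph{row} $r$. If all links are kept, this is the order of the parameterized suffix array.

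We identify an occurrence with the row of the suffix that starts there. A \emph{class} of length $\ell$ consists of all rows that begin with a given string of $\ell$ symbols. Classes are intervals, and any two are nested or disjoint.

Let row $r$ hold the suffix starting at $i+1$. Then $\LF(r)$ is the row of the suffix starting at $i$. We call $r$ an \emph{s-row} or a \emph{p-row} according to $T[i]$.\footnote{The row of the whole text has no preceding character. We omit it from all sequences and keep its number in a word. This shifts indices by at most one, and we do not mention it again.} If there is a kept link $(i,e)$, then $r$ is \emph{linked}. In that case we put $g_r=e-i$ and let $I_r$ be the class of length $g_r$ that contains $r$. For an unlinked p-row we put $g_r=\infty$ and $I_r=\{r\}$.

The \emph{key} of a p-row is $(\min I_r,g_r,r)$. A \emph{group} consists of all linked rows with the same pair $(I_r,g_r)$; these are its \emph{interval} and \emph{length}. Let $A(x)$ be the number of p-rows with $\min I_r\le x$.

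\begin{lem}\label{lem:keys}
$\LF$ maps the p-rows onto $[1,n_p]$ in the lexicographic order of their keys. It maps the s-rows onto $[n_p+1,n]$ in the order of their preceding characters, with ties broken by row.
\end{lem}
\begin{proof}
The claim for s-rows is immediate. For a p-row $r$, the encoding of $\LF(r)$ is $\infty$ followed by that of $r$, with the symbol at offset $g_r$ (if finite) changed from $\infty$ to $g_r$. Let p-rows $r<r'$ share exactly $\lambda$ initial symbols.

If $g_r=g_{r'}\le\lambda$, both rows get the same change and keep their order. Their keys differ only in the last component.

If $g_r\ne g_{r'}$ and the smaller is at most $\lambda$, then the row with the smaller value comes first. Its interval contains that of the other row, so its key is smaller.

Otherwise both values exceed $\lambda$. The only relevant change is from $\infty$ to $\lambda+1$ at offset $\lambda+1$, in at most one of the rows. All distances at this offset are at most $\lambda$, so the order is kept. Here $I_r$ lies entirely before $I_{r'}$, and the keys agree with this order.
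\end{proof}

\begin{lem}\label{lem:step}
Let $R=[a,b]$ be a class of length $\ell$.
\begin{enumerate}
\item[\emph{(a)}] The rows of $R$ with a given preceding s-character, or with a given $g_r\le\ell$, are mapped by $\LF$ in order onto an interval.
\item[\emph{(b)}] The p-rows of $R$ with $g_r>\ell$ are mapped onto an interval that ends at $A(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:keys}, since rows of $R$ with the same $g_r\le\ell$ lie in one group. The rows in (b) have $I_r\subseteq R$. Any other p-row with $\min I_r\le b$ either lies before $R$, or has $I_r\supseteq R$ and $g_r\le\ell$. In both cases its key is smaller than theirs.
\end{proof}

\paragraph{Forests of groups.}
Any set of groups forms an ordered forest. One group is an ancestor of another if its interval contains the other's and its length is smaller. Preorder then agrees with the order of keys. To \emph{hang} a row is to add it as a leaf below the deepest group whose interval contains it. Siblings are ordered by position, so the hung rows appear in row order. We store such a forest by Fact~\ref{fact:tree}, with a bit-vector that tells rows from groups.

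\paragraph{Reporting.}
Mark the rows of the suffixes $1,1+\Delta,1+2\Delta,\dots$ and store their positions. This takes $O((n/\Delta)\log n)+o(n)$ bits. The position of any row is then found with fewer than $\Delta$ applications of $\LF$.

So Theorem~\ref{thm:main} reduces to two tasks, to be solved in $\B+o(n)$ bits. We must compute $\LF$ in $O(t_s)$ time, and find the rows that are occurrences of $P$ in $O(|P|\,t_s)$ time.

\subsection{Links That Cross a Threshold}

Let $N(i,e)$ be the number of occurrences of $T[i,e]$. Extending a substring never increases this number. For a real $s>1$, say that a link $(i,e)$ \emph{crosses} $s$ if
\[
N(i,e)<s\le N(i+1,e).
\]
Its \emph{slack} is then the number of positions $e'\ge e$ with $N(i+1,e')\ge s$. The next lemma is the source of all our savings.

\begin{lem}\label{lem:cross}
No link that crosses $s$ is nested inside another that does. The slacks of these links sum to at most $n$.
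\end{lem}
\begin{proof}
If $(i,e)$ crosses $s$ and $i<i'<e'<e$, then $N(i',e')\ge N(i+1,e)\ge s$. So $(i',e')$ does not cross $s$.

Each position $e'$ counted by the slack of $(i,e)$ satisfies $e'\le n$ and $N(i,e')<s\le N(i+1,e')$. By monotonicity, each $e'$ satisfies this for at most one $i$.
\end{proof}

\section{Matching Long Patterns}\label{sec:long}

In this section all links are kept, and $b=\lceil\log^2n\rceil$.

\begin{lem}\label{lem:invert}
Let a total order on the text positions be given by a comparison routine. With $O(n/\log n)$ bits, we can find the rank of a position, and the position of a given rank, using $\log^{O(1)}n$ comparisons and time.
\end{lem}
\begin{proof}
Identify the positions with $0,\dots,n$ in $\mathbb Z_p$, for a prime $p=\Theta(n)$ with $p>n$. Store every $b$th element of the order. Binary search gives the number $\phi(x)$ of stored elements before $x$. Put $\phi(x)=x$ for the other residues. Every value has at most $b$ preimages under $\phi$. It suffices to list them, since we can then sort them.

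Let $\ell=\lceil\log^3n\rceil$ and $K=\lfloor p/(2b\ell)\rfloor$. A \emph{table} uses independent random affine bijections $\psi_1,\dots,\psi_\ell$ of $\mathbb Z_p$. It has $K$ chains with distinct starts $y_0$, defined by $x_j=\psi_j(y_{j-1})$ and $y_j=\phi(x_j)$. We retain the chains whose end $y_\ell$ is shared with no other chain, and store their starts sorted by end.

To invert $y$, try each $j$. Set $y_j=y$, continue to $y_\ell$, look up the start, recompute $x_j$ and test it. With $O(\ell^2)$ evaluations of $\phi$, this finds every preimage that lies on a retained chain.

Condition on all values of one chain. A second chain that has not yet merged with it has its next $x_j$ uniform among the other $p-1$ residues. So it merges at that step with probability at most $b/p$. The first chain is therefore retained with probability at least $1-K\ell b/p\ge1/2$.

Fix $x$, and let $E_j$ be the event that $x_j=x$ on a retained chain. Then $\Pr[E_j]\ge K/(2p)$, and $\Pr[E_j\cap E_{j'}]\le(K/p)^2$ for $j\ne j'$. By inclusion-exclusion, some $E_j$ holds with probability at least $K\ell/(4p)=\Omega(1/b)$. Hence some choice of $O(b\log n)$ tables covers every $x$. These take $O(b(K+\ell)\log^2n)=O(n/\log n)$ bits.
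\end{proof}

\begin{lem}\label{lem:long}
Suppose any substring of $T$ of length $\ell$ can be read in $O((\ell+\log^2n)t_s)$ time. Then, with $o(n)$ further bits, the interval of occurrences of $P$ can be found in $O((|P|+\log^a n)t_s)$ time, where $a$ is an absolute constant.
\end{lem}
\begin{proof}
Call an operation \emph{fast} if it takes $t_s\log^{O(1)}n$ time. Apply Lemma~\ref{lem:invert} to the order of the pairs $(T[x],x)$. This makes it fast to find the links at any position, and so to read any single symbol of an encoded suffix.

Next we compute $\lce(x,y)$, the length of the common prefix of the encoded suffixes at $x\ne y$. Sample the positions that are multiples of $b$ or are less than $b$ modulo $b^2$. There are $O(n/b)$ samples. For any $x,y$, there is a $\delta<b^2$ such that both $x+\delta$ and $y+\delta$ are of this form. The compacted trie of the sampled suffixes gives $\lce(x+\delta,y+\delta)$ by a lowest common ancestor query.

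Now $\lce(x,y)$ is the minimum of $\delta+\lce(x+\delta,y+\delta)$ and the following values, for $0\le j<\delta$:
\begin{itemize}
\item $j$, if $T[x+j]\ne T[y+j]$ and at least one of them is static;
\item $j+\min(g,g')$, if both are parameterized and the links starting there have different lengths $g,g'$ (a missing link has length $\infty$).
\end{itemize}
Indeed, these are the longest windows that avoid each disagreement in s-characters or links. If we meet the sentinel, we stop there and ignore the first term. Thus $\lce$ and the comparison of suffixes are fast. A second use of Lemma~\ref{lem:invert} makes it fast to find the position of any row.

Store the compacted trie of every $b$th row, with perfect hashing~\cite{FKS84} for the children. Blind search~\cite{FG99} compares $\prev(P)$ only with the first symbol of each edge. In $O(|P|)$ time it returns a stored suffix $x$ whose common prefix with $\prev(P)$ is longest. We read $T$ at $x$ to find the length $\ell$ of this prefix.

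Let $V$ be the prefix of $\prev(P)$ of length $\min(|P|,\ell+1)$. Any row can be compared with $V$ using its $\lce$ with $x$ and one of its symbols. So binary search finds the rows that begin with $V$. If $\ell=|P|$, we are done.

Otherwise, none of these rows is stored, so there are fewer than $b$ of them. Build their compacted trie, with the first symbol of each edge, by fast operations. Search it blindly and verify the result by reading $T$. If the result matches $P$, return the rows that share at least $|P|$ symbols with it. If not, $P$ does not occur.
\end{proof}

\section{The Index for Large Alphabets}\label{sec:large}

Assume that $\hs\ge\log^Cn$, for a constant $C$ fixed in Section~\ref{sec:space}. We keep all links. The group of a link $(i,e)$ then has $N(i,e)$ rows, and its interval has $N(i+1,e)$ rows.

Let $\epsilon=1/\log^2n$. Call a link, and its row and group, \emph{tight} if $N(i+1,e)<(1+\epsilon)N(i,e)$, and \emph{loose} otherwise. The \emph{scale} of a loose link is the largest power $s$ of $1+\epsilon$ with $s\le N(i+1,e)$. A loose link crosses its scale, and there are $J=O(\log^3n)$ scales.

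Let $\tau=\lceil\log^an\rceil$, with $a$ from Lemma~\ref{lem:long}. Call a link \emph{cheap} if it is loose or has length at most $\tau$. Let $k$ be the number of cheap links. We will spend $O(\log\log n)$ bits on each, and recover $\frac12\log\hs$ bits from each.

\subsection{Computing $\LF$}

A bit-vector marks the s-rows. Their preceding characters are stored in row order by Lemma~\ref{lem:static}. By Lemma~\ref{lem:keys}, this gives $\LF$ on s-rows in $O(t_s)$ time.

\begin{lem}\label{lem:lflarge}
With $O(k\log\log n)+o(n)$ further bits, $\LF$ can be computed on p-rows in $O(1)$ time.
\end{lem}
\begin{proof}
Let $\kappa=J\lceil\log^2n\rceil$. A p-row is \emph{exceptional} in two cases:
\begin{itemize}
\item it lies in the interval of a tight group, but not in that group;
\item it is loose, with slack greater than $\kappa$ at its scale.
\end{itemize}
There are at most $\epsilon n$ rows of the first kind, because groups are disjoint. By Lemma~\ref{lem:cross}, there are at most $Jn/\kappa$ of the second. We store their $\LF$ values in $O(n/\log n)$ bits.

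Give the exceptional rows a color of their own. Give every other loose row the color $(s,\,g_r\bmod\kappa)$, where $s$ is its scale. Give the remaining p-rows the default color. Store the colors twice by Lemma~\ref{lem:seq}, once in row order and once in key order. A rank on the first sequence tells us that $r$ is the $j$th row of its color. If we can find its rank $j'$ in key order within that color, then a select on the second sequence gives $\LF(r)$.

For the default color, $j'=j$. Indeed, suppose $r<r'$ and $r'$ has the smaller key. Then $r$ lies in $I_{r'}$ but not in the group of $r'$. If $r'$ has the default color, this group is tight, so $r$ is exceptional.

For a color $(s,\gamma)$, take the forest of the groups that have a row of this color, and hang these rows in it. Each row $r$ becomes a child of its own group. Otherwise a deeper group would contain $r$ in its interval. That group would have length at least $g_r+\kappa$ and an interval of at least $s$ rows. The slack of $r$ would then exceed $\kappa$.

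Join the forests of all colors under one root, and store the offset of each color. List the non-root nodes by the preorder rank of their parent, and then by rank among siblings. The rows of each color appear in this list in key order. Store the degrees in unary, in preorder, and a bit-vector that marks the rows in the list. From the $j$th hung row of a color, we find its parent, its place in the list, and then $j'$. The tree has $O(k)$ nodes, so all of this takes $O(k)+o(n)$ bits.
\end{proof}

\subsection{Storing the Parameterized Characters}

Divide the cheap links into \emph{layers}: loose links by scale, and the others by length. By Lemma~\ref{lem:cross}, no layer contains nested links. So the left ends and the right ends of a layer come in the same order. Store two sequences in text order by Lemma~\ref{lem:seq}, giving the layer of the cheap link that starts, and that ends, at each position. A rank and a select then lead from the left end of a cheap link to its right end.

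Scan the cheap links by decreasing left end. Declare the left end \emph{copied} unless the right end is already copied. Each left end that is not copied is linked to a distinct copied position. So the number $k'$ of copied positions is at least $k/2$. The parameterized positions now have four types.
\begin{itemize}
\item A \emph{last} position starts no link. Its character is its rank among the last positions.
\item A \emph{copied} position takes its character from the right end of its link.
\item An \emph{anchor} is the right end of such a link, if it is not last.
\item All others are \emph{plain}.
\end{itemize}
Store the first three types by Lemma~\ref{lem:seq}. Store the characters of the anchors and of the plain positions in two arrays, in text order, by Fact~\ref{fact:seq}. The arrays have $n_p-d-k'$ entries in total. The character of any position of the first three types is available in $O(1)$ time.

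For every $\lceil\log^2n\rceil$th suffix, and for the sentinel, store its row and the number of plain positions before it. To read a substring, start at the first sample to its right and apply $\LF$ repeatedly. Each row tells us whether the preceding character is static, and if so which one it is. A running counter indexes the array of plain characters. So $\ell$ characters are read in $O((\ell+\log^2n)t_s)$ time.

\subsection{Pattern Matching}

If $|P|>\tau$, Lemma~\ref{lem:long} finds the occurrences in $O(|P|\,t_s)$ time. For shorter patterns we use backward search. Store by Lemma~\ref{lem:seq} the values $g_r\le\tau$ in row order, with a default value $\tau+1$ for all other rows. Also store the sorted list of $\min I_r$ over the rows with $g_r\le\tau$.

Suppose $R=[x,y]$ is the class of occurrences of a suffix $Q$ of $P$, and $c$ precedes $Q$ in $P$. We start with the empty $Q$ and all rows. The occurrences of $cQ$ are the images under $\LF$ of the following rows of $R$.
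\begin{itemize}
\item If $c$ is static, they are the rows preceded by $c$. Lemma~\ref{lem:static} gives their image.
\item If $c$ is parameterized and first appears in $Q$ at offset $g$, they are the rows with $g_r=g$. We count them and apply $\LF$ to the first, which suffices by Lemma~\ref{lem:step}(a).
\item Otherwise, they are the p-rows with $g_r>|Q|$. We count them, and their image ends at $A(y)$ by Lemma~\ref{lem:step}(b).
\end{itemize}
It remains to compute $A(y)$. A p-row with $g_r>\tau$ has $I_r$ inside $R$ or disjoint from it, so it is counted iff $r\le y$. The rows with $g_r\le\tau$ are counted in the sorted list. Each step takes $O(t_s)$ time.

\subsection{Space}\label{sec:space}

Put $u=d+k'$. The marks of the s-rows, the static characters and the two arrays take
\[
\log\Big[\binom n{n_s}\sigma_s^{n_s}d^{\,n_p-u}\Big]+o(n)
\;\le\;\log\binom nu+(n-u)\log\hs+o(n)
\]
bits. Here we used $\binom n{n_s}\le\binom nu\binom{n-u}{n_s}$ and the binomial theorem. The term $\log\binom nu$ and all other components take $O((k+d)\log\log n)+o(n)$ bits. So the total is at most
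\[
(n-d-k/2)\log\hs+c_0(k+d)\log\log n+o(n)
\]
for an absolute constant $c_0$. Set $C=2c_0$. The terms in $k$ then sum to at most zero, and Lemma~\ref{lem:target} bounds the rest by $\B+o(n)$. This proves Theorem~\ref{thm:main} for $\hs\ge\log^Cn$.

\section{The Index for Small Alphabets}\label{sec:small}

Now let $\hs<\log^Cn$, so that $t_s=O(1)$. By Lemma~\ref{lem:target}, it suffices to use $n\log\hs+o(n)$ bits.

\subsection{Discarding the Links of Rare Substrings}

Call a string \emph{heavy} if it has more than $\beta$ occurrences, and \emph{light} otherwise. We keep a link $(i,e)$ iff $T[i+1,e]$ is heavy.

\begin{lem}\label{lem:heavy}
The occurrences of a heavy string $Q$ form a class of length $|Q|$. The occurrences of a light string lie in a class of at most $\beta$ rows.
\end{lem}
\begin{proof}
Whether a link is kept depends only on the p-match class of the substring it spans. So all occurrences of any $Q$ lie in one class of length $|Q|$. It suffices to show that if this class has more than $\beta$ rows, then no link is discarded within the first $|Q|$ positions of any of its rows. All its rows are then occurrences of $Q$.

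Suppose otherwise, and choose a shortest such discarded link over all rows of the class. Let it join offsets $i$ and $e$. In every row of the class, the links within offsets $[i+1,e]$ are shorter, and hence kept. These windows therefore all p-match one another, so they are heavy. Then the chosen link is kept, a contradiction.
\end{proof}

Thus the interval of a kept link $(i,e)$ has $N(i+1,e)>\beta$ rows, and its group has $N(i,e)$ rows.

Define $L$ as in the transform of~\cite{GST16}. Number the s-characters $d+1,\dots,\hs$, and let row $r$ hold the suffix at $i+1$. For an s-row, $L[r]=T[i]$. For a p-row, $L[r]$ is the number of distinct p-characters in $T[i,e]$. Here $(i,e)$ is the link starting at $i$, kept or not, and $e=n$ if there is none.

Let $z(r)$ be the number of distinct p-characters in the longest heavy prefix of the suffix in row $r$. Then $r$ is linked iff $L[r]\le z(r)$. All rows of a group have the same value of $L$, its \emph{level}. The group consists of exactly the rows of its interval with that value. Distinct groups of the same level have disjoint intervals.

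Each row $r$ lies in a class of more than $\beta$ rows on which $z\ge z(r)$. This class reaches an end of the block of $r$. Hence, within a block, $z$ is first non-increasing and then non-decreasing.

\subsection{Representing $L$}

Split the values of $L$ into heads and tails as in Lemma~\ref{lem:seq}, with $\rho=\hs$ and the corresponding $q$. Put $\head(0)=0$. We store the tails as in that lemma, but encode the heads differently.

Call a group \emph{small} if $q>1$ and it has at most $\beta$ rows. Call the other groups \emph{listed}. There are $O(f^2n/\beta)$ listed groups. For $q>1$ this follows from their size. For $q=1$ there are at most $f^2$ levels, each with $O(n/\beta)$ groups.

Form the forest of all groups, and hang in it the rows of the small groups. For such a row, put $\delta_r=z(r)-L[r]+1$. Its link crosses $\beta+1$, with slack at least $\delta_r$. By Lemma~\ref{lem:cross},
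\begin{equation}\label{eq:delta}
\sum_r\delta_r\le n.
\end{equation}
The groups above $r$ in the forest have distinct levels, none exceeding $z(r)$. So the group of $r$ is at most $\delta_r$ edges above $r$.

If $q>1$, \emph{mark} every row that is in a small group or has $\head(L[r])=\head(z(r))$. Let $k$ be the number of marked rows. Each block gets a \emph{record} with the following fields.
\begin{enumerate}
\item The runs of $\head(z(r))$. There are $O(f^2)$ runs, by the shape of $z$.
\item The number of marked rows, and the index of their set among the subsets of that size.
\item The heads of $L$ at unmarked rows. These take $\log f$ bits each if $q>1$, and at most $\lceil\beta\log\hs\rceil$ bits together if $q=1$.
\item Two bits per marked row, telling whether it is linked and whether its group is small.
\item For each row of a small group, Elias $\gamma$-codes of $1+\head(z(r))-\head(L[r])$ and of the distance to its group in the forest. Both numbers are at most $\delta_r$.
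\end{enumerate}

A record has $O(\beta\log\log n)=o(\log n)$ bits. Two-level pointers of $o(n)$ bits locate the records, and tables decode them. A record determines the heads of $L$ in its block. It also determines which rows are linked, since an unmarked row is linked iff $\head(L[r])\le\head(z(r))$.

So all queries of Lemma~\ref{lem:seq} are available on $L$. We also add directories for the linked rows and for the rows of small groups.

The first field takes $o(n)$ bits in total. By \eqref{eq:delta} and concavity, fields 2, 4 and 5 take $O(k\log(en/k))+o(n)$ bits. If $q=1$, the heads take $n\log\hs+o(n)$ bits. If $q>1$, the third field and the tails take
\[
(n-k)\log f+n\log q+o(n)=n\log\hs-k\log f+o(n)
\]
bits.

\subsection{Computing $\LF$}

Number the groups in key order. Let $a_\gamma$ be the left end of the interval of group $\gamma$, and let $S_\gamma$ be the total size of the first $\gamma$ groups. Store both as sorted lists. Also store the forest, a bit-vector that marks the listed groups, and the levels of the listed groups by Lemma~\ref{lem:seq}. There are $k+O(f^2n/\beta)$ groups at most, so these structures take $O(k\log(en/k))+o(n)$ bits.

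Let $U(x)$ be the number of unlinked p-rows up to $x$. It is the number of rows up to $x$ with $L\le d$, minus the number of linked ones. Let $\Gamma(x)$ be the number of groups with $a_\gamma\le x$. Then $A(x)=U(x)+S_{\Gamma(x)}$. With $c=L[r]$, and ranks taken in $L$, Lemma~\ref{lem:keys} gives
\begin{equation}\label{eq:lf}
\LF(r)=
\begin{cases}
|\{x: L[x]<c\}|+\rank_c(r), & r\text{ an s-row},\\
A(r), & r\text{ an unlinked p-row},\\
U(a_\gamma-1)+S_{\gamma-1}+\rank_c(r)-\rank_c(a_\gamma-1), & r\text{ in group }\gamma.
\end{cases}
\end{equation}
If the group of $r$ is small, we find it by a level ancestor query, using the distance in the record. If it is listed, it is the last listed group of level $c$ among the first $\Gamma(r)$ groups. So $A$ and $\LF$ take $O(1)$ time.

The total space is at most $n\log\hs-k\log f+c_1k\log(en/k)+o(n)$ bits, for a constant $c_1$. If $k\ge en/f^{1/c_1}$, the terms in $k$ sum to at most zero. Otherwise $k\log(en/k)=o(n)$. In both cases the space is $n\log\hs+o(n)$ bits.

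\subsection{Pattern Matching via Backward Search}

Suppose we know the occurrences of a suffix $Q$ of $P$, and $c$ precedes $Q$ in $P$. The occurrences of $cQ$ are the images under $\LF$ of those that pass the following test.
\begin{itemize}
\item If $c$ is static, we need $L[r]=c$.
\item If $c$ is parameterized and appears in $Q$, then $L[r]$ must equal the number of distinct p-characters in $Q$ up to and including the first $c$.
\item Otherwise, $L[r]$ must be at most $d$ and exceed the number of distinct p-characters in $Q$.
\end{itemize}
These numbers can be computed in $O(|P|)$ total time.\footnote{Stop with no occurrences if $P$ has more than $d$ distinct p-characters. Let $d'=\min(d,|P|)$. Scanning $P$ from the right, give each p-character a fresh stamp from $[1,2d']$ whenever it is read, and delete its old stamp. When the stamps run out, renumber them in $O(d')$ time. The required number counts the live stamps at least as recent as that of $c$. As $d'$ is polylogarithmic, an $f$-ary tree over the stamps has constant height, and the $f$ cumulative counts of a node fit in a word. So updates and counts take $O(1)$ time.} The search has two phases.

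\subsubsection{Case 1 ($Q$ is heavy)}

The occurrences form a class by Lemma~\ref{lem:heavy}, and every link inside an occurrence of $cQ$ is kept. So the three tests select exactly the sets of Lemma~\ref{lem:step}. We count the selected rows in $L$. For the first two tests we apply $\LF$ to the first selected row, and for the third we evaluate $A$. This gives the interval of occurrences of $cQ$ in $O(1)$ time. Once it has at most $\beta$ rows, we move to Case 2.

\subsubsection{Case 2 ($Q$ is light)}

The occurrences lie in a class $R$ of at most $\beta$ rows. We represent them by their first row and a mask of $\beta$ bits. A mask query on $L$ gives the set $X$ of occurrences that pass the test. If $X$ is empty, we stop. Otherwise let $r=\min X$ and $r'\in X$.

If $r$ is an s-row, then $\LF(r')-\LF(r)$ is the number of rows in $(r,r']$ with value $L[r]$, by \eqref{eq:lf}.

Suppose some row of $X$ is linked, by $(i,e)$. The heavy string $T[i+1,e]$ is then shorter than the light string $Q$. So the link lies inside the occurrence of $cQ$, and all of $X$ belongs to one group. The same formula holds.

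Otherwise $X$ consists of unlinked p-rows. The interval of a group has more than $\beta$ rows, so it contains $R$ or is disjoint from $R$. No such interval starts in $(r,r']$, and therefore $\LF(r')-\LF(r)=U(r')-U(r)$.

In each case, the offsets $\LF(r')-\LF(r)$ are prefix counts in a mask that we can obtain in $O(1)$ time. One evaluation of $\LF$ and a table lookup give the representation for $cQ$.

The search takes $O(|P|)$ time in all. The final interval or mask gives the count and the rows to report. This completes the proof of Theorem~\ref{thm:main}.

\section{A Lower Bound for Large Static Alphabets}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Let $T$ be uniformly random, so its entropy is $\B=n\log\sigma$. Pad the index to $\mu$ cells of $w$ bits, and let $M$ be their content. Write $\mu w=\B+R$. The counts determine $T$, so $H(M)=\B$. We may assume $R\le n$, and then $\mu=\Theta(n)$.

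Call the $n$ strings of length $k$ \emph{vertices}, and the strings of length $k+1$ \emph{edges}. An edge joins its prefix to its suffix. Let $\mathcal E$ be the set of edges that occur in $T$, and let $\nu(v)$ be the count of vertex $v$. Two distinct positions start the same vertex with probability $1/n$, so
\begin{equation}\label{eq:moment}
\mathbb E\sum_v\nu(v)^2\le2n.
\end{equation}
Given $\mathcal E$ and the first vertex, $T$ is determined by a choice among at most $\nu(v)$ edges at each visit to $v$. By \eqref{eq:moment}, $H(\mathcal E)\ge\B-O(n)$.

Let $D=C_1t$ and $\delta=1/(C_2Dt)$, for large constants $C_1,C_2$. Suppose that $R\le\eta^2\delta\mu$ for a small constant $\eta>0$. We derive a contradiction, which shows that $R=\Omega(n/t^2)$.

\subsection{Replacing a Cell}

Choose a cell $s$ uniformly. Form a set $S$ from $s$ and, independently with probability $\delta$, each other cell. The \emph{view} $Y$ consists of $s$, $S$ and the contents $M_{\bar S}$ outside $S$. Let $u$ be an independent uniform $w$-bit word.

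For every fixed $S$, subadditivity of entropy gives
\[
\sum_{s\in S}\big(w-H(M_s\mid M_{\bar S})\big)\le|S|w-H(M_S\mid M_{\bar S})\le R.
\]
Averaging, we get $w-H(M_s\mid Y)\le R/(\delta\mu)\le\eta^2$. By Pinsker's inequality, $(Y,M_s)$ and $(Y,u)$ are within total variation distance $\eta$.

Run each edge query with $u$ in cell $s$, stopping it after $t$ probes. Let $F(Y,u)$ be the set of edges whose query probes $s$, probes no other cell of $S$, and returns a positive count.

\begin{lem}\label{lem:local}
$H(F(Y,M_s)\mid Y)\le O(D^2)+(3\eta+O(t/D))\,w$.
\end{lem}
\begin{proof}
Say that $(Y,u)$ \emph{passes} if every edge in $F(Y,u)$ meets two conditions:
\begin{enumerate}
\item[(i)] it occurs in some text whose index agrees with $Y$ outside $S$;
\item[(ii)] neither endpoint has a query that avoids $S$ and returns more than $D$.
\end{enumerate}
For $u=M_s$, condition (i) always holds. By \eqref{eq:moment}, an expected $O(n/D)$ edges of $\mathcal E$ have an endpoint with count above $D$. Each probes at most $t$ cells. So $(Y,M_s)$ fails with probability $O(t/D)$, and $(Y,u)$ fails with probability at most $\eta+O(t/D)$.

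Let $C(v)$ be the set of cells probed in $M$ by the query for $v$ and by the queries for its incident edges in $\mathcal E$. Let $V_s$ consist of the vertices with $s\in C(v)$, together with the first and last vertices of $T$. Since $\sum_v|C(v)|\le3tn$, we have $|V_s|\le D$ except with probability $O(t/D)$.

Fix $T,s,u$. Suppose that some edge query probes $s$ and becomes positive when $M_s$ is replaced by $u$, and that this edge has an endpoint $v\notin V_s$. We claim that $(Y,u)$ fails with probability at least $1/2$ over $S$. The edge belongs to $F(Y,u)$ if its other probes avoid $S$.

If $\nu(v)>D$ and the query for $v$ also avoids $S$, then (ii) fails.

If $\nu(v)\le D$, then $|C(v)|\le t(2D+1)$. Suppose $C(v)$ avoids $S$. Then the view fixes $\nu(v)$ and the counts of the edges of $\mathcal E$ at $v$. These counts add up to $\nu(v)$ in each direction, so no text consistent with the view has another edge at $v$. Our edge is another one, since it probes $s\notin C(v)$. So (i) fails.

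In either case, at most $t(2D+2)$ cells other than $s$ have to avoid $S$. They do so with probability at least $1-\delta t(2D+2)\ge1/2$, which proves the claim.

Hence, except with probability $2\eta+O(t/D)$, we have $|V_s|\le D$ and all edges of $F(Y,u)$ have both ends in $V_s$. Given $T$ and $s$, there are at most $2^{D^2}$ such edge sets. Let $\mathcal F(Y)$ be the family of values that $F(Y,u)$ takes with probability at least $2^{-D^2}/D$ over $u$. It has at most $D2^{D^2}$ members, and $F(Y,u)\notin\mathcal F(Y)$ with probability at most $2\eta+O(t/D)+1/D$.

So $F(Y,M_s)\notin\mathcal F(Y)$ with probability at most $3\eta+O(t/D)$. Describe $F(Y,M_s)$ by its index in $\mathcal F(Y)$ if it has one, and by $M_s$ otherwise.
\end{proof}

\subsection{Encoding the Edges}

Now put every cell in $S$ independently with probability $\delta$. Given $S$, the set $\mathcal E$ is determined by three items:
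\begin{itemize}
\item the contents $M_{\bar S}$;
\item the sets $F(Y,M_s)$ for $s\in S$;
\item the edges of $\mathcal E$ that probe at least two cells of $S$.
\end{itemize}
The last item has at most $\delta^2t^2n$ edges in expectation, and each takes $O(\log n)$ bits. By Lemma~\ref{lem:local},
\[
\B-O(n)\le(1-\delta)\mu w+\delta\mu\big(O(D^2)+(3\eta+O(t/D))w\big)+O(\delta^2t^2n\log n).
\]
Choose $C_1,C_2$ large, and then $\eta$ and the constant $c$ of the theorem small. Since $t\le c\sqrt{\log n}$, the last two terms sum to at most $\delta\mu w/2$. So $\delta\mu w/2\le R+O(n)=O(n)$. But $\delta\mu w=\Omega(n\log n/t^2)=\Omega(n/c^2)$, which is a contradiction for small $c$. This proves Theorem~\ref{thm:lower}.

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} is optimal in space up to $o(n)$ bits for every alphabet. Its counting time is linear whenever $\sigma_s$ is polylogarithmic. For larger static alphabets, we have not determined the exact time per character. When $\sigma_s=n^{1/k}$ and $\sigma_p=0$, our bounds place it between $\omega(1)$ and $O(\log n/\log\log n)$. When $\sigma_s$ is superpolylogarithmic but $n^{o(1)}$, we have no lower bound. Both gaps are already present for exact matching.

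Our reporting time is that of regular suffix array sampling, and we do not claim that it is optimal. We have also not addressed construction time. It would be useful to build the index efficiently in working space close to $\B$.

\end{document}
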